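\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,centering,scale=0.7]{geometry}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coroll}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\law}{\operatorname{Law}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\erre}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ergodic measures of monotone stochastic equations]{The ergodic
measures of monotone stochastic evolution equations with
multiplicative L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
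  We classify the ergodic invariant measures of stochastic evolution
  equations with monotone drift and multiplicative Wiener and Poisson
  noise, assuming neither strict dissipativity nor non-degeneracy. In
  every Wasserstein metric they form the quotient of a bounded convex
  set by a compact group of isometries, and all such quotients occur.
  One of these measures is always strongly mixing. If the evolution
  triple is compact, uniqueness of the invariant measure is equivalent
  to almost sure synchronization and to uniform mixing, and strict
  monotonicity is sufficient for it. For additive noise we deduce
  criteria for uniqueness that allow one-sided and lattice-valued jumps.
\end{abstract}

\maketitle

\section{Introduction}
Our subject is the long-time behavior of the equation
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&du(t)+Au(t)\,dt=B(u(t))\,dW(t)+\int_Z G(u(t-),z)\,\bar\mu(dt,dz),\\
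&u(0)=x,
\end{aligned}
\right.
\end{equation}
on an evolution triple $V\subset H\subset V'$. Here $W$ is a
cylindrical Wiener process, $\bar\mu$ is a compensated Poisson
measure, and the coefficients satisfy the usual conditions of
monotonicity, coercivity and growth.

For $B=0$ and $V$ compactly embedded in $H$, Marinelli and Ziglio
\cite{MZ} proved that an ergodic invariant measure exists. They
obtained uniqueness and strong mixing when the dissipation between two
states $x$, $y$ is at least a multiple of $|x-y|^{2+\delta}$. This
leaves open what the invariant measures are in general, and what is
really needed for uniqueness and for mixing. We answer these questions
under the standing assumptions of \cite{MZ} alone.

Our main result, Theorem \ref{thm:main}, is as follows. Whenever an
invariant measure exists, there are a closed bounded convex set
$K\ni0$ and a compact group $\Gamma$ of isometries of $K$ such that
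the ergodic measures form a family $(\nu_k)_{k\in K}$ with
\[
\W_q(\nu_k,\nu_l)=\min_{g\in\Gamma}|k-gl|,\qquad 1\le q<\infty.
\]
The measure $\nu_0$ is strongly mixing, and every quotient $K/\Gamma$
arises from some equation with pure jump noise. No compactness is
needed so far. If $V\hookrightarrow H$ is compact, every solution is
almost surely asymptotic to a point of a randomly moving isometric
copy of $K$. It follows that uniqueness of the invariant measure, by
itself, implies that any two solutions merge almost surely and that
mixing is uniform. In particular, the superlinearity hypothesis of
\cite{MZ} can be replaced by strict monotonicity, and even by less.
For additive noise we then find the exact condition on the noise that
gives uniqueness for all drifts of gradient type, and a sufficient
condition for arbitrary monotone drifts. Our results are qualitative:
no rate of convergence is asserted.

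The uniqueness results that we know for such equations are sufficient
conditions of two kinds, some of them valid also for singular or
locally monotone drifts, which we do not consider. The first kind is a
quantitative lower bound on the dissipation, as in
\cite{BDP,MZ,LT,BT}. The second combines equicontinuity of the
semigroup with some form of irreducibility \cite{KSS,WYZZ}. For
additive jump noise, \cite{WYZZ} requires finite sums of jumps to be
dense in $H$, whereas Theorem \ref{thm:cocpt} only needs the jumps to
generate a cocompact subgroup. Let us also point out that, for general
diffusions in dimension two or more, uniqueness of the invariant
measure does not imply synchronization \cite{LPP}.

The closest structural results are due to Hermer, Luke and Sturm
\cite{HLS1,HLS2}, for iterations of random maps that are pathwise
nonexpansive. They study the distance between supports of ergodic
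measures and, for averaged maps of $\erre^n$, prove convergence in law
and that the ergodic measures are translates of each other. The
statement on supports in Theorem \ref{thm:main}, and Proposition
\ref{prop:para}, are counterparts of these facts. The observation that
a contraction semigroup acts by affine isometries on its recurrent
part goes back, in the deterministic case, to Dafermos and Slemrod
\cite{DS}. Recovering a compact group from self-couplings is an idea
from the theory of joinings (cf.~\cite{Veech}). Equation
\eqref{eq:main} is nonexpansive only in mean square and is not known
to generate a stochastic flow, so we work with countable families of
solutions instead.

Section \ref{sec:erg} contains the classification and the
characterization of uniqueness. Additive noise is treated in Section
\ref{sec:add}. In Section \ref{sec:ex} we return to the two classes of
PDEs considered in \cite{MZ}.

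\subsection{Notation}
The norm of $H$ is $|\cdot|$, and $|x|_V=\infty$ for $x\notin V$. We
write $\ip{\cdot}{\cdot}$ for the scalar product of $H$ and for the
duality between $V'$ and $V$. The Wasserstein distance of order $q$
between probability measures on $H$ is $\W_q$. Supports and distances
refer to $H$, and invariant measures are probability measures. The
letters $c$ and $N$ denote positive constants that may change from
line to line.

\section{Invariant measures and ergodicity}\label{sec:erg}
We fix a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\P)$
satisfying the usual conditions, with $\mathcal F_0$ atomless. It
carries a cylindrical Wiener process $W$ on a separable Hilbert space
$U$ and a Poisson measure $\mu$ on $\erre_+\times Z$ with compensator
$dt\,m(dz)$, where $m$ is $\sigma$-finite. The separable reflexive
Banach space $V$ is densely and continuously embedded in the Hilbert
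space $H$. \emph{Compactness of the embedding is assumed only where
stated.}

Let $A:V\to V'$ be demicontinuous, let $B$ be a measurable map from
$H$ to the Hilbert--Schmidt operators $U\to H$, and let
$G:H\times Z\to H$ be measurable. Only their values on $V$ matter. Put
$\Sigma(x)=(B(x),G(x,\cdot))$, with the Hilbert norm
\[
\|\Sigma(x)\|^2=|B(x)|_{HS}^2+\int_Z|G(x,z)|^2\,m(dz).
\]
We assume throughout that there are $p\ge2$ and $\alpha,C_0>0$ such
that, for $x,y\in V$,
\begin{gather}
\Theta(x,y):=2\ip{Ax-Ay}{x-y}-\|\Sigma(x)-\Sigma(y)\|^2\ge0,
\label{eq:mon}\\
2\ip{Ax}{x}-\|\Sigma(x)\|^2\ge\alpha|x|_V^p-C_0,\qquad
|Ax|_{V'}\le C_0(1+|x|_V^{p-1}).\label{eq:coer}
\end{gather}
The additional term $\alpha_0|x|^2$ allowed in \cite{MZ} when $p>2$ is
absorbed by Young's inequality.

We shall use Gy\"ongy's well-posedness theorem \cite[Thm.~2.10]{Gy}
(see also \cite[Prop.~2.1]{MZ}) and It\^o's formula for the square of
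the norm \cite{GK}. They give the following.

\begin{prop}\label{prop:wp}
  For every $\mathcal F_0$-measurable $\xi\in L_2(\Omega;H)$, equation
  \eqref{eq:main} has a unique solution $u=u(\cdot,\xi)$, c\`adl\`ag
  in $H$, such that
  $\E\sup_{t\le T}|u(t)|^2+\E\int_0^T|u|_V^p\,dt<\infty$ for all $T$.
  It is a Markov process. If $u$ and $v$ are solutions, then
  \[
  |u(t)|^2+\int_0^t\big(2\ip{Au}{u}-\|\Sigma(u)\|^2\big)\,ds,\qquad
  |u(t)-v(t)|^2+\int_0^t\Theta(u,v)\,ds
  \]
  are martingales.
\end{prop}

In particular $|u-v|^2$, $|u-v|$ and $|u-v|\wedge1$ are nonnegative
supermartingales, and the semigroup $P_tf(x)=\E f(u(t,x))$ does not
increase Lipschitz constants. The next estimates are essentially in
\cite{MZ}.

\begin{lemma}\label{lm:mom}
  For $x\in H$ and $0\le s\le t$ one has
  \begin{equation}\label{eq:mom}
  \E|u(t,x)|^2\le e^{-ct}|x|^2+N,\qquad
  \alpha\int_s^t\E|u(r,x)|_V^p\,dr\le\E|u(s,x)|^2+C_0(t-s).
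  \end{equation}
  If $p>2$, then $\sup_{t\ge1}\sup_{x\in H}\E|u(t,x)|^2<\infty$. Every
  invariant measure $\nu$ satisfies $\int|x|_V^p\,d\nu\le C_0/\alpha$.
\end{lemma}
\begin{proof}
  The function $y(t)=\E|u(t,x)|^2$ is absolutely continuous, and
  $y'\le C_0-\alpha\E|u|_V^p\le C_0-cy^{p/2}$. This gives all
  assertions but the last. By invariance and Jensen's inequality,
  \[
  \int(|x|^2\wedge n)\,d\nu\le\int\big((e^{-ct}|x|^2+N)\wedge n\big)\,d\nu.
  \]
  Letting $t\to\infty$ and then $n\to\infty$ we get
  $\int|x|^2\,d\nu\le N$. We may thus take an initial datum with law
  $\nu$, for which $y'=0$.
\end{proof}

\subsection{Stationary families}
By a \emph{family} we mean a collection $Y=(Y^i)_{i\in I}$ of
solutions driven by the same noise, with $I$ at most countable. Any
$n$ of them solve an equation of the form \eqref{eq:main} in $H^n$, so
that $Y$ is a Markov process with Feller semigroup on the Polish space
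$H^I$. The \emph{law} of the family is $\law(Y_0)$. We call $Y$
\emph{stationary}, respectively \emph{ergodic}, if its law is an
invariant, respectively ergodic, measure for this semigroup.

Recall that the ergodic measures are the extreme invariant measures,
and that every invariant measure is a mixture of ergodic ones, its
components (see \cite{DZ,WH}). We shall use three standard
consequences without further comment. Subfamilies of ergodic families
are ergodic. An ergodic subfamily of a stationary family has the same
law in almost every component. If $Y$ is ergodic and $f(Y_t)$ is
a.s.\ constant in time, then it is deterministic.

\begin{lemma}\label{lm:rigid}
  Let $(Y,Y')$ be a stationary pair. Then $|Y_t-Y'_t|$ is
  a.s.\ constant in time, $\Theta(Y,Y')=0$ a.e.\ in
  $\Omega\times\erre_+$, and $(Y+Y')/2$ is a solution.
\end{lemma}
\begin{proof}
  The supermartingale $R=|Y-Y'|$ has constant mean, so it is a
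  martingale, and $\E(R_t-R_0)^2=\E R_t^2-\E R_0^2=0$. Proposition
  \ref{prop:wp} then gives $\Theta(Y,Y')=0$. Let $v$ be the solution
  starting from $(Y_0+Y'_0)/2$. Both $\E|v_t-Y_t|^2$ and
  $\E|v_t-Y'_t|^2$ are at most $\frac14\E R_0^2$, hence
  \[
  \E\Big|v_t-\frac{Y_t+Y'_t}{2}\Big|^2
  =\frac12\E|v_t-Y_t|^2+\frac12\E|v_t-Y'_t|^2-\frac14\E R_t^2\le0.
  \qedhere
  \]
\end{proof}

\begin{lemma}\label{lm:av}
  Let $Y$ be a family. Assume either that each $Y^i$, taken alone, is
  stationary, or that $V\hookrightarrow H$ is compact. Then
  $T^{-1}\int_0^T\law(Y_t)\,dt$ converges weakly, along a sequence
  $T\to\infty$, to the law of a stationary family $\bar Y$. Stationary
  subfamilies of $Y$ keep their law in $\bar Y$, and
  $\E|\bar Y^i_0-\bar Y^j_0|\le\E|Y^i_0-Y^j_0|$ for all $i,j$.
\end{lemma}
\begin{proof}
  For $T\ge1$ each marginal of the averages is tight, in the second
  case by \eqref{eq:mom}. Hence the averages are tight on $H^I$, and
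  the Krylov--Bogoliubov theorem applies. The inequality follows from
  lower semicontinuity, since $\E|Y^i_t-Y^j_t|$ is nonincreasing.
\end{proof}

We call $\bar Y$ an \emph{average} of $Y$. The lemma shows that an
invariant measure exists if the embedding is compact. It also shows
that countably many ergodic families can be \emph{joined}, that is,
realized as subfamilies of one ergodic family: give them independent
initial data, take an average, and pass to a component.

We shall also need a counting bound. Let $C\subset H$ be covered by
$n(C,\eps)$ sets of diameter at most $\eps$. If $\xi_1,\dots,\xi_n$
are random points whose mutual distances exceed $\eps$ a.s., and
$\P(\xi_i\in C)\ge1/2$ for each $i$, then
\begin{equation}\label{eq:count}
n\le2\,\E\,\#\{i:\xi_i\in C\}\le2\,n(C,\eps).
\end{equation}

\begin{lemma}\label{lm:max}
  Assume that an invariant measure exists. Then there is an ergodic
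  family whose law $\pi$ has the following property. If $X$ has law
  $\pi$ and $Y$ is a solution such that $(X,Y)$ is stationary, then
  \begin{equation}\label{eq:max}
  \inf_i|Y_0-X^i_0|=0\qquad\text{a.s.}
  \end{equation}
\end{lemma}
\begin{proof}
  Let $(\rho_j)$ be a $\W_1$-dense sequence in the set of ergodic
  measures of $P_t$. For $j,n\ge1$ consider the finite ergodic
  families whose members have law $\rho_j$ and mutual distances larger
  than $1/n$. Their size is bounded, by \eqref{eq:count} applied to a
  compact set $C$ with $\rho_j(C)\ge1/2$. Choose one of maximal size
  for each $(j,n)$, join all the chosen families, and let $\pi$ be the
  resulting law.

  Suppose first that $Y_0$ has law $\rho_j$. Passing to components, we
  may take $(X,Y)$ ergodic. All distances are then deterministic by
  Lemma \ref{lm:rigid}. By maximality, $Y$ is within $1/n$ of a member
  of the family chosen for $(j,n)$. As $n$ is arbitrary,
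  \eqref{eq:max} follows.

  In the general case we may again take $(X,Y)$ ergodic, so that
  $\W_1(\law(Y_0),\rho_j)<\eps$ for some $j$. By gluing couplings we
  obtain a family $(X,Y,Y')$ with $\law(Y'_0)=\rho_j$ and
  $\E|Y_0-Y'_0|<\eps$. In an average $(\bar X,\bar Y,\bar Y')$ the
  law of $(X,Y)$ is unchanged, and the first case applies to
  $(\bar X,\bar Y')$. Therefore
  $\E\inf_i|Y_0-X_0^i|\le\E|\bar Y_0-\bar Y'_0|<\eps$.
\end{proof}

\subsection{General case}
We are ready for the main result.

\begin{thm}\label{thm:main}
  Assume that $P_t$ has an invariant measure. Then there exist a
  closed bounded convex set $K\subset H$ containing $0$, a group
  $\Gamma$ of isometries of $K$ onto itself that fixes $0$ and is
  compact for pointwise convergence, and solutions $X(k)$, $k\in K$,
  with the following properties.
  \begin{itemize}
  \item[(a)] Every countable subfamily of $(X(k))_{k\in K}$ is
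    ergodic. Almost surely, $X_t:K\to H$ is an affine isometry for all
    $t\ge0$.
  \item[(b)] The ergodic measures of $P_t$ are exactly the measures
    $\nu_k=\law(X_0(k))$, $k\in K$. For $k,l\in K$ and $1\le q<\infty$,
    \begin{equation}\label{eq:dist}
    \W_q(\nu_k,\nu_l)=\dist(\supp\nu_k,\supp\nu_l)
    =\min_{g\in\Gamma}|k-gl|.
    \end{equation}
  \item[(c)] For $x,y\in\supp\nu_0$ one has $|u(t,x)-u(t,y)|\to0$
    a.s.\ as $t\to\infty$. The measure $\nu_0$ is strongly mixing.
  \item[(d)] If $V\hookrightarrow H$ is compact, then $K$ is compact,
    and for each $x\in H$ there is a $K$-valued random variable
    $\kappa$ such that $|u(t,x)-X_t(\kappa)|\to0$ a.s.
  \end{itemize}
\end{thm}
\begin{proof}
  \emph{The set $K$.} Let $X=(X^i)$ be the family of Lemma
  \ref{lm:max}. The distances $|X^i_t-X^j_t|$ a.s.\ equal constants
  $d_{ij}$ for all $t$. By Lemma \ref{lm:rigid}, $(X^i+X^j)/2$ is a
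  solution, and it is jointly stationary with $X$. So \eqref{eq:max}
  shows that the closure of $\{X_0^i\}_i$ is a.s.\ convex. Fix a
  realization $(k_i)$ of $X_0$ whose closure $K$ is convex and whose
  mutual distances are the $d_{ij}$. The set $K$ is bounded, because
  $d_{ij}\le\E|X_0^i|+\E|X_0^j|\le N$. The continuous, strongly convex
  function $k\mapsto\sup_{l\in K}|k-l|^2$ has a unique minimizer in
  $K$, which is fixed by all isometries of $K$ onto itself. We
  translate $K$ and the $k_i$ so that this point is $0$.

  Almost surely, for every $t$ the map $k_i\mapsto X^i_t$ extends to
  an isometry $X_t:K\to H$. It is affine since $K$ is convex and $H$
  is strictly convex. Each $X(k)$ is a uniform limit of solutions,
  hence a solution by continuous dependence on the initial datum.
  Since $X_t(k)$ is a fixed measurable function of $(X^i_t)_i$, we
  obtain (a).

  \emph{The group $\Gamma$.} Let $\Gamma$ be the group of isometries
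  $g$ of $K$ onto itself such that $X_0\circ g$ and $X_0$ have the
  same finite-dimensional distributions. The variables $X_0(gk)$,
  $g\in\Gamma$, all have law $\nu_k$, so each orbit $\Gamma k$ is
  totally bounded by \eqref{eq:count}. By a diagonal argument, every
  sequence in $\Gamma$ has a subsequence $(g_n)$ such that $g_n$ and
  $g_n^{-1}$ converge pointwise. The limits are mutually inverse
  isometries that preserve the distributions of $X_0$. Pointwise
  convergence of isometries of the separable space $K$ is metrizable,
  so $\Gamma$ is compact.

  \emph{Proof of} (b). Each $\nu_k$ is ergodic by (a). Conversely, let
  $Y$ be an ergodic solution and join it with $X$. By \eqref{eq:max},
  $Y_0=X_0(k)$ for a random $k\in K$. The distances
  $|k-k_i|=|Y_0-X_0^i|$ are deterministic, and they determine $k$.
  Hence $k$ is deterministic and $\law(Y_0)=\nu_k$.

  For $g\in\Gamma$, the pair $(X_0(k),X_0(gl))$ couples $\nu_k$ and
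  $\nu_l$ at distance $|k-gl|$. Thus neither of the first two terms in
  \eqref{eq:dist} exceeds the third. It remains to prove that
  \begin{equation}\label{eq:two}
  \min_{g\in\Gamma}|k-gl|\le\W_1(\nu_k,\nu_l)
  \le\dist(\supp\nu_k,\supp\nu_l).
  \end{equation}
  We may include $k$ and $l$ among the $k_i$. Extend an optimal
  coupling of $\nu_k$ and $\nu_l$, by gluing, to two copies $X$, $X'$
  of our family with $\E|X_0(k)-X'_0(l)|=\W_1(\nu_k,\nu_l)$. After
  taking an average and a suitable component, $(X,X')$ is ergodic,
  both halves have law $\pi$, and
  \[
  \E|X_0(k)-X'_0(l)|\le\W_1(\nu_k,\nu_l).
  \]
  Applying \eqref{eq:max} in both directions gives $X_0(K)=X'_0(K)$
  a.s. So $g=X_0^{-1}\circ X'_0$ is an isometry of $K$ onto itself. It
  is deterministic, because so are the numbers
  $|k_i-gk_j|=|X_0(k_i)-X'_0(k_j)|$. As $X_0\circ g=X'_0$, we have
  $g\in\Gamma$, and the first inequality in \eqref{eq:two} follows.

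  Now let $f$ be bounded and $1$-Lipschitz. The $1$-Lipschitz
  functions $T^{-1}\int_0^TP_tf\,dt$ converge to $\int f\,d\nu_k$ in
  $L_2(\nu_k)$, hence at every point of $\supp\nu_k$. The same holds
  for $l$. Thus $|\int f\,d\nu_k-\int f\,d\nu_l|\le|x-y|$ whenever
  $x\in\supp\nu_k$ and $y\in\supp\nu_l$. Kantorovich duality yields
  the second inequality in \eqref{eq:two}. Note that, since $\Gamma$
  fixes $0$,
  \begin{equation}\label{eq:zero}
  \W_1(\nu_k,\nu_0)=\dist(\supp\nu_k,\supp\nu_0)=|k|.
  \end{equation}

  \emph{Proof of} (c). Let $(Y,Y')$ have initial law
  $\nu_0\otimes\nu_0$, and let $(\bar Y,\bar Y')$ be an average.
  Almost every component of it has both marginals equal to $\nu_0$.
  Once joined with $X$, such a component takes the form $(X(k),X(l))$
  with $k$, $l$ deterministic, as in the proof of (b). Then
  $\nu_k=\nu_l=\nu_0$, and $k=l=0$ by \eqref{eq:zero}. Hence
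  $\bar Y=\bar Y'$, and the nonincreasing function
  $\E(|Y_t-Y'_t|\wedge1)$ tends to zero. The Lipschitz function
  \[
  (x,y)\mapsto\lim_{t\to\infty}\E\big(|u(t,x)-u(t,y)|\wedge1\big)
  \]
  therefore vanishes on the support of $\nu_0\otimes\nu_0$.
  Nonnegative supermartingales converge a.s., so the first claim
  follows. It implies that $P_tf\to\int f\,d\nu_0$ pointwise on
  $\supp\nu_0$ for bounded Lipschitz $f$. By density the convergence
  holds in $L_2(\nu_0)$ for all $f\in L_2(\nu_0)$.

  \emph{Proof of} (d). The set $C=\{|x|_V^p\le2C_0/\alpha\}$ is
  compact, and $\nu_k(C)\ge1/2$ for all $k$ by Lemma \ref{lm:mom}. So
  $K$ is compact by \eqref{eq:count}. Put
  \[
  \delta_t=\dist(u(t,x),X_t(K))=\inf_i|u(t,x)-X_t^i|.
  \]
  This is a c\`adl\`ag supermartingale, being a uniform limit of
  finite minima of such processes. Apply Lemma \ref{lm:av} to
  $(X,u(\cdot,x))$. The function $1\wedge\inf_i|y-x_i|$ is upper
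  semicontinuous, and by \eqref{eq:max} it vanishes a.e.\ for the
  limit law. Hence $T^{-1}\int_0^T\E(\delta_t\wedge1)\,dt\to0$ along a
  sequence, and $\delta_t\to0$ a.s.

  Almost surely, each $|u(t,x)-X^i_t|$ also has a limit $r_i$. Let
  $\kappa_t\in K$ satisfy $|u(t,x)-X_t(\kappa_t)|=\delta_t$. Then
  $|\kappa_t-k_i|\to r_i$ for every $i$. Since $K$ is compact and
  $(k_i)$ is dense, $\kappa_t$ converges to the only point $\kappa$ of
  $K$ with $|\kappa-k_i|=r_i$ for all $i$. Finally,
  $|u(t,x)-X_t(\kappa)|\le\delta_t+|\kappa_t-\kappa|\to0$.
\end{proof}

The description of the set of ergodic measures cannot be narrowed,
even for pure jump noise.

\begin{prop}\label{prop:real}
  Let $p\ge2$, let $K\ni0$ be a closed bounded convex subset of $H$,
  and let $\Gamma$ be a compact group of isometries of $K$ fixing $0$.
  There are $V$, $A$ and $G$ satisfying \eqref{eq:mon} and
  \eqref{eq:coer}, with $B=0$, whose set of ergodic measures is
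  $\W_q$-isometric to $K/\Gamma$. If $K$ is compact,
  $V\hookrightarrow H$ can be taken compact.
\end{prop}
\begin{proof}
  The elements of $\Gamma$ preserve scalar products. Extending them
  linearly, and by the identity on $K^\perp$, we get a strongly
  continuous orthogonal representation on $H$. If $K$ is not compact,
  let $V=H$. Otherwise use the Peter--Weyl theorem to split $H$ into
  orthogonal finite-dimensional invariant subspaces $H_n$. Define
  $|x|_V^2=\sum\lambda_n|x_n|^2$, with $1\le\lambda_n\to\infty$ so
  slowly that $K$ is bounded in $V$.

  Let $Z=\Gamma$, let $m$ be the Haar probability measure, and set
  \[
  \phi(x)=\inf_{k\in K}|x-k|_V^p,\qquad G(x,g)=gx-x,\qquad
  Ax=\phi'(x)-\int_\Gamma G(x,g)\,m(dg).
  \]
  The function $\phi$ is convex and $C^1$ on the Hilbert space $V$,
  and $|\phi'(x)|_{V'}\le p|x|_V^{p-1}$. Since
  $|gx-x|^2=-2\ip{gx-x}{x}$, we have
  \[
  \Theta(x,y)=2\ip{\phi'(x)-\phi'(y)}{x-y}\ge0,\qquad
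  2\ip{Ax}{x}-\|\Sigma(x)\|^2=2\ip{\phi'(x)}{x}\ge2\phi(x).
  \]
  So the assumptions hold, and by Proposition \ref{prop:wp} every
  invariant measure is carried by $\{\phi=0\}=K$. For $x\in K$ the
  solution is $g_n\cdots g_1x$, where $g_1,\dots,g_n$ are the marks of
  $\mu$ up to time $t$. Its law is $e^{-t}\delta_x+(1-e^{-t})m_x$,
  where $m_x$ is the image of $m$ on the orbit of $x$. The ergodic
  measures are thus the $m_x$, $x\in K$, and $\W_q(m_x,m_y)$ is the
  distance between the two orbits.
\end{proof}

\subsection{Uniqueness and mixing}
\begin{thm}\label{thm:equiv}
  Let $V\hookrightarrow H$ be compact. The following are equivalent.
  \begin{itemize}
  \item[(i)] $P_t$ has exactly one invariant measure.
  \item[(ii)] $P_t$ has at most countably many ergodic measures.
  \item[(iii)] There are no $x\ne y$ in $H$ such that
    $|u(t,x)-u(t,y)|=|x-y|$ a.s.\ for all $t$.
  \item[(iv)] $|u(t,x)-u(t,y)|\to0$ a.s.\ for all $x,y\in H$.
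  \item[(v)] There is a measure $\nu$ such that
    $\W_1(\law(u(t,x)),\nu)\to0$ uniformly for $x$ in bounded subsets
    of $H$.
  \end{itemize}
  If they hold and $p>2$, then
  $\sup_{x\in H}\W_2(\law(u(t,x)),\nu)\to0$.
\end{thm}
\begin{proof}
  By \eqref{eq:zero} and convexity of $K$, each of (i) and (ii) means
  that $K=\{0\}$. This implies (iv) by Theorem \ref{thm:main}(d), and
  (iv) implies (iii). If $0\ne k\in K$, almost every value $(x,y)$ of
  $(X_0(0),X_0(k))$ violates (iii). Clearly (v) implies (i).

  Assume (i)--(iv). The continuous functions
  $f_t(x,y)=\E|u(t,x)-u(t,y)|$ decrease to zero, by (iv) and
  boundedness in $L_2(\Omega)$. By Dini's theorem their supremum
  $\eps_R(t)$ over $|x|_V,|y|_V\le R$ tends to zero. As
  $f_t(x,y)\le|x-y|$,
  \[
  f_t(x,y)\le\eps_R(t)+NR^{1-p}\big(|x|_V^p+|y|_V^p\big).
  \]
  Let $w_t=u(t,x)-X_t(0)$. The Markov property and Lemma \ref{lm:mom}
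  give
  \[
  \E|w_{t+2}|\le\int_1^2\E f_t\big(u(r,x),X_r(0)\big)\,dr
  \le\eps_R(t)+NR^{1-p}\big(1+\E|u(1,x)|^2\big).
  \]
  Letting $t\to\infty$ and then $R\to\infty$ proves (v), with
  uniformity on all of $H$ if $p>2$. In that case, for $t\ge1$ and
  with $N$ independent of $x$,
  \[
  \E|w_{t+1}|^2\le\int_t^{t+1}\E\big(R|w_r|+R^{2-p}|w_r|^p\big)\,dr
  \le R\,\E|w_t|+NR^{2-p},
  \]
  which proves the last assertion.
\end{proof}

Here is a criterion in terms of the coefficients. It applies in
particular if $\Theta(x,y)>0$ for $x\neq y$.

\begin{coroll}\label{cor:strict}
  Assume that no pair $x\ne y$ in $V$ satisfies all of the conditions
  \begin{equation}\label{eq:three}
  \begin{gathered}
  \Theta(x,y)=0,\qquad (B(x)-B(y))^*(x-y)=0,\\
  |x-y+G(x,z)-G(y,z)|=|x-y|\quad\text{for $m$-a.e. }z.
  \end{gathered}
  \end{equation}
  Then there is at most one invariant measure, and it is strongly
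  mixing. If $V\hookrightarrow H$ is compact, all the assertions of
  Theorem \ref{thm:equiv} hold.
\end{coroll}
\begin{proof}
  Suppose that $0\ne k\in K$. The semimartingale $|X(k)-X(0)|^2$ is
  constant, so its continuous martingale part and its jumps vanish. By
  It\^o's formula and the compensation formula for $\mu$, the pair
  $(X_t(k),X_t(0))$ satisfies the last two conditions in
  \eqref{eq:three} for a.e.\ $(\omega,t)$. It satisfies the first by
  Lemma \ref{lm:rigid}. This contradiction shows that $K=\{0\}$.
\end{proof}

\begin{rmk}\label{rmk:rot}
  Compactness is needed for (i)$\Rightarrow$(iv). Take no noise, the
  real Hilbert space $V=H=L_2(0,1;\mathbb C)$, and
  $Ax=Jx+(|x|-1)_+^{p-1}x/|x|$, where $(Jx)(\xi)=i\xi x(\xi)$.
  Invariant measures are carried by the unit ball. There the flow is
  isometric and tends weakly to zero, so $\delta_0$ is the only
  invariant measure and (iv) fails. With $H=\mathbb C$ and $Jx=ix$,
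  the same formula shows that $\nu_k$ need not be mixing for $k\ne0$,
  and that $\law(u(t,x))$ need not converge.
\end{rmk}

Such rotations are excluded by the \emph{paramonotonicity} condition
\begin{equation}\label{eq:para}
\Theta(x,y)=0\quad\Longrightarrow\quad Ax=Ay.
\end{equation}
It holds, for instance, if the noise is additive and $A$ is the
G\^ateaux derivative of a convex function.

\begin{prop}\label{prop:para}
  Assume \eqref{eq:para} and that $V\hookrightarrow H$ is compact.
  Then $\Gamma$ is trivial, and one can take $X(k)=X(0)+k$ and
  \[
  K=\{k\in V:\ A(x+k)=Ax\text{ for $\nu_0$-a.e. }x\}.
  \]
  For every $x\in H$, $\law(u(t,x))$ converges weakly to
  $\nu_0*\law(\kappa)$.
\end{prop}
\begin{proof}
  By \eqref{eq:mon}, $Ax=Ay$ implies $\Sigma(x)=\Sigma(y)$. So Lemma
  \ref{lm:rigid} shows that $X(k)$ and $X(0)$ have the same drift and
  the same noise term. Their difference is constant in time, hence
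  deterministic. Replacing $K$ by an isometric copy, we may assume
  that it equals $k$. Comparing means shows that $\Gamma$ is trivial.
  Since $\nu_0(V)=\nu_k(V)=1$, we have $k\in V$, and $A(x+k)=Ax$ for
  $\nu_0$-a.e.\ $x$. Conversely, if $k$ has these two properties, then
  $X(0)+k$ is a solution, and $k\in K$ by \eqref{eq:max}.

  Write $u(t,x)=X_t(0)+w_t$, so that $w_t\to\kappa$ a.s. Let $f$ be
  bounded and Lipschitz. For fixed $s$, the Markov property and
  Theorem \ref{thm:main}(c) give
  \[
  \lim_{t\to\infty}\E f(X_t(0)+w_s)=\E\int f(y+w_s)\,\nu_0(dy).
  \]
  It remains to let $s\to\infty$.
\end{proof}

\section{Unique ergodicity for additive noise}\label{sec:add}
In this section $V\hookrightarrow H$ is compact and $\Sigma$ is
constant, so that \eqref{eq:main} reads $du+Au\,dt=dM$ for a L\'evy
martingale $M$. Let $\J\subset H$ be the union of the range of $B$ and
the support of the L\'evy measure $m\circ G^{-1}$. Let $\Lambda$ be
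the closed additive subgroup of $H$ generated by $\J$.

\begin{lemma}\label{lm:supp}
  Let $S$ be the support of an invariant measure $\nu$. If $x\in S$,
  then a.s.\ $u(t,x)\in S$ for all $t$. Moreover, $S+\J\subset S$.
\end{lemma}
\begin{proof}
  The continuous function $P_t(1\wedge\dist(\cdot,S))$ vanishes
  $\nu$-a.e., hence on $S$. With right continuity this gives the first
  claim. In particular a solution with initial law $\nu$ never jumps
  out of $S$. By the compensation formula, $x+G(z)\in S$ for
  $\nu\otimes m$-a.e.\ $(x,z)$. Since $S$ is closed, it is stable
  under addition of elements of the support of $m\circ G^{-1}$.

  Now let $x\in S$, $b=Bv$ and $h>0$. By Girsanov's theorem there is
  an equivalent probability $\mathbb Q$ under which $u=u(\cdot,x)$
  solves the equation on $[0,h]$ with the additional forcing $b/h$.
  Take $x',b'\in V$ and put $e_t=u(t)-x'-tb'/h$. By \eqref{eq:coer}
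  and Young's inequality, $-2\ip{Ay}{y-\psi}\le N(1+|\psi|_V^p)$ for
  $y,\psi\in V$. So It\^o's formula shows that
  $r=\sup_{t\le h}(\E_{\mathbb Q}|e_t|^2)^{1/2}$ satisfies
  \[
  r^2\le|x-x'|^2+N(x',b')\,h+2|b-b'|\,r.
  \]
  Since $u(h)\in S$ $\mathbb Q$-a.s., we have $\dist(x'+b',S)\le r$.
  Letting $h\to0$, and then $x'\to x$ and $b'\to b$, gives $x+b\in S$.
\end{proof}

\begin{thm}\label{thm:orth}
  Under \eqref{eq:para}, the set $K$ of Proposition \ref{prop:para} is
  orthogonal to $\J$. Consequently $\ip{u(t,x)-u(t,y)}{b}\to0$
  a.s.\ for all $x,y\in H$ and $b\in\J$. The invariant measure is
  unique for every $A$ satisfying \eqref{eq:mon}, \eqref{eq:coer} and
  \eqref{eq:para} if and only if no nonzero element of $V$ is
  orthogonal to $\J$.
\end{thm}
\begin{proof}
  Let $k\in K$, $S=\supp\nu_0$ and $Y=X(0)$. By \eqref{eq:zero},
  $\dist(S,S+k)=|k|$, hence
  \[
  2|\ip{x-y}{k}|\le|x-y|^2\qquad\forall x,y\in S.
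  \]
  Apply this to $Y_h$ and $Y_0$. For $F\in\mathcal F_0$, It\^o's
  formula and the monotonicity of $A$ give
  \begin{align*}
  2\Big|\int_0^h\E\,1_F\ip{AY_s}{k}\,ds\Big|
  &\le\E\,1_F|Y_h-Y_0|^2\\
  &\le h\|\Sigma\|^2\,\P(F)-2\int_0^h\E\,1_F\ip{AY_0}{Y_s-Y_0}\,ds.
  \end{align*}
  The variables $Y_s$ have the common law $\nu_0$ and tend to $Y_0$ in
  $L_2(\Omega;H)$ as $s\to0$. Being bounded in $L_p(\Omega;V)$, they
  converge weakly there, so the last integral is $o(h)$. Furthermore
  $f(Y_s)\to f(Y_0)$ in $L_1(\Omega)$ for each $f\in L_1(\nu_0)$, as
  one sees by approximating $f$ with bounded continuous functions. We
  take $f=\ip{A\,\cdot}{k}$, divide by $h$ and let $h\to0$. Since $F$
  is arbitrary, $2|\ip{Ax}{k}|\le\|\Sigma\|^2$ for $\nu_0$-a.e.\ $x$.

  It follows that $2|\E\ip{u(t,x)-x}{k}|\le t\|\Sigma\|^2$ for
  $\nu_0$-a.e.\ $x$, and by continuity for all $x\in S$. Together with
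  \eqref{eq:mom}, this yields
  \[
  |\ip{x}{k}|\le t\|\Sigma\|^2/2+|k|\big(e^{-ct}|x|^2+N\big)^{1/2}
  \qquad\forall x\in S.
  \]
  For $b\in\J$ we may replace $x$ by $x+nb$, by Lemma \ref{lm:supp}.
  Dividing by $n$, and letting $n\to\infty$ and then $t\to\infty$, we
  get $\ip{b}{k}=0$. Theorem \ref{thm:main}(d) gives the asserted
  convergence, and $K\subset V$ gives the ``if'' part.

  Conversely, let $k\in V$ be orthogonal to $\J$, with $|k|=1$. Choose
  an equivalent G\^ateaux differentiable norm on $V$, and let $A$ be
  the derivative of the convex function
  \[
  x\mapsto|x-\ip{x}{k}k|_V^p+(|\ip{x}{k}|-1)_+^p.
  \]
  All assumptions hold, and $r=\ip{u}{k}$ solves
  $r'=-p(|r|-1)_+^{p-1}\operatorname{sgn}r$. Thus
  $\ip{u(t,k)-u(t,0)}{k}=1$ for all $t$, and uniqueness fails by
  Theorem \ref{thm:equiv}.
\end{proof}

For general monotone drifts we use a topological argument.

\begin{thm}\label{thm:cocpt}
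  If $H/\Lambda$ is compact, the assertions of Theorem \ref{thm:equiv}
  hold for every $A$ satisfying \eqref{eq:mon} and \eqref{eq:coer}.
\end{thm}
\begin{proof}
  Let $S=\supp\nu_0$, and let $\Lambda_+$ be the set of finite sums of
  elements of $\J$. It is enough to show that $S+\Lambda$ is dense in
  $H$. Indeed, given $y\in\supp\nu_k$, we can then find $x\in S$ and
  $a,b\in\Lambda_+$ with $|(x+a)-(y+b)|$ arbitrarily small. Lemma
  \ref{lm:supp} and \eqref{eq:zero} force $k=0$.

  Let $S^\eps$ be the open $\eps$-neighborhood of $S$, and let
  $O=S^\eps+\Lambda$. We claim that \emph{every compact set
  $C\subset O$ can be contracted to a point within $O$.} By Lemma
  \ref{lm:supp}, $O$ is the directed union of the open sets
  $S^\eps-a$, $a\in\Lambda_+$. After a translation we may thus assume
  $C\subset S^\eps$. Then, for some $\delta>0$, $C$ is covered by open
  balls of radius $\eps-\delta$ with centers $x_1,\dots,x_n\in S$.

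  As the noise is additive, $|u(t,x)-u(t,y)|$ is a.s.\ nonincreasing
  and $u(t,x)-M_t$ is a.s.\ continuous. Fix $\omega$ for which this
  holds for all $x,y$ in a countable dense set containing the $x_i$.
  By Lemma \ref{lm:supp} and Theorem \ref{thm:main}(c), we may also
  require that the jumps of $M$ lie in $\J$, that $u(t,x_i)\in S$ for
  all $t$, and that $\max_i|u(T,x_i)-u(T,x_1)|<\delta/2$ for some $T$.
  Extend $u(t,\cdot)$ by density to a nonexpansive map $\Phi_t$ of
  $H$. There is a continuous path $\ell$ with $\ell_0=0$ and
  $\dist(\ell_t-M_t,\Lambda)<\delta/2$ on $[0,T]$: remove from $M$ its
  finitely many jumps larger than $\delta/8$, and interpolate linearly
  on a fine partition. The map
  \[
  h(t,x)=\Phi_t(x)-M_t+\ell_t
  \]
  is continuous, sends $[0,T]\times C$ into $O$, and satisfies
  $h(0,x)=x$. The set $h(T,C)$ lies in the open ball of radius
  $\eps-\delta/2$ about $h(T,x_1)$, and this ball is contained in $O$.
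  The claim follows.

  Hence each continuous map from a sphere into $O$ extends to the
  ball. Given $z_1,\dots,z_d\in\Lambda$, we can therefore construct a
  continuous $F:\erre^d\to O$ such that
  \begin{equation}\label{eq:equi}
  F(s+j)=F(s)+\sum_ij_iz_i\qquad\forall s\in\erre^d,\ j\in\mathbb Z^d.
  \end{equation}
  To do so, proceed by induction on the dimension of the faces of the
  unit cubical grid. Extend $F$ to one face in each $\mathbb Z^d$-orbit,
  and define it on the others by \eqref{eq:equi}.

  Suppose that $S+\Lambda$ is not dense, and choose $y$ and $\eps$
  with $y\notin\bar O$. The image of $\bar O$ in the compact abelian
  group $H/\Lambda$ is compact and does not contain the class of $y$.
  Characters separate points, so finitely many of them suffice to
  distinguish $y$ from all points of $\bar O$. Each continuous
  character of $H$ has the form $e^{i\ip{v}{\cdot}}$. We thus obtain a
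  bounded linear map $L$ of finite rank with $Ly\notin L(O)$.

  The span of $\Lambda$ is dense, since a nonzero functional vanishing
  on $\Lambda$ would map the compact group $H/\Lambda$ onto $\erre$.
  Choose $z_i\in\Lambda$ such that $Lz_1,\dots,Lz_d$ is a basis of
  $L(H)$. By \eqref{eq:equi}, $LF(s)-\sum s_iLz_i$ is continuous and
  periodic, hence bounded. Brouwer's fixed point theorem shows that
  $LF$ maps $\erre^d$ onto $L(H)$, which contradicts $Ly\notin L(O)$.
\end{proof}

\begin{rmk}\label{rmk:diag}
  Let $M=\sum_nc_nL_ne_n$, where $(e_n)$ is an orthonormal basis,
  $c_n\ne0$, $\sum c_n^2<\infty$, and the $L_n$ are independent copies
  of a nonzero real square-integrable L\'evy martingale. For some
  $r\ne0$ the group $\Lambda$ contains all vectors $rc_ne_n$. The
  compact set $\{\sum s_nrc_ne_n:\,0\le s_n\le1\}$ then projects onto
  $H/\Lambda$, so the theorem applies. This includes compensated
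  Poisson processes $L_n$, for which finite sums of jumps are far from
  dense.
\end{rmk}

\begin{rmk}
  We do not know whether, without \eqref{eq:para}, compactness of
  $H/\Lambda$ can be weakened to density of the span of $\J$. Outside
  the variational setting it cannot. The equation
  $\partial_tu+\partial_\xi u=0$ with
  $u(t,0)=\dist(u(t,1),\mathbb Z)$ defines a nonexpansive semigroup on
  $L_2(0,1)$. Add a compound Poisson process whose jumps are the
  indicators of rational intervals. For each $r\in[0,1/2]$, the
  functions with values in $\mathbb Z+r$ form an invariant set. On it
  the initial datum is forgotten at time $1$, so each of these
  disjoint sets carries an invariant measure.
\end{rmk}

\section{Applications}\label{sec:ex}
Below $D\subset\erre^d$ is a smooth bounded domain, $p\ge2$, $B$ is
constant, $G_0\in L_2(Z,m;H)$, $g\in L_2(Z,m)$, and
$\gamma=\int g^2\,dm$. The embedding $V\hookrightarrow H$ is compact
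in both examples.

\subsection{Equations with drift in divergence form}
Let $H=L_2(D)$, $V=\mathring W^1_p(D)$, and
\[
Au=-\operatorname{div}a(\nabla u),\qquad
G(u,z)=G_0(z)+g(z)\sigma(\nabla u).
\]
Here $a:\erre^d\to\erre^d$ is continuous and monotone, with
$|a(\xi)|\le N(1+|\xi|^{p-1})$ and $a(\xi)\cdot\xi\ge c|\xi|^p-N$. The
real function $\sigma$ is bounded and satisfies
$|\sigma(\xi)-\sigma(\eta)|^2\le(a(\xi)-a(\eta))\cdot(\xi-\eta)$. Then
$\Theta(u,v)\ge(2-\gamma)\ip{Au-Av}{u-v}$, and our assumptions hold
for $\gamma\le2$.

Suppose that $a$ is strictly monotone. If $\gamma<2$, Corollary
\ref{cor:strict} gives uniqueness, synchronization and uniform mixing.
The same is true at the critical value $\gamma=2$, provided that $g$
is not a.e.\ constant on $\{g\ne0\}$. Indeed, with
$s=\sigma(\nabla u)-\sigma(\nabla v)$, the last condition in
\eqref{eq:three} reads $2g\ip{u-v}{s}+g^2|s|^2=0$. It forces $s=0$,
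and then $\Theta(u,v)=2\ip{Au-Av}{u-v}>0$ for $u\ne v$.

An example is $a(\xi)=e^{-1/|\xi|}|\xi|^{p-2}\xi$. For this choice no
bound $\Theta(u,v)\ge c|u-v|^{2+\delta}$ holds, as one sees by taking
$v=0$ and $u$ a small multiple of a test function. For additive noise
as in Remark \ref{rmk:diag}, strict monotonicity of $a$ can be dropped
altogether.

\subsection{Porous media equations}
Let $V=L_p(D)$ and $H=W_2^{-1}(D)$, normed by
$|(-\Delta)^{-1/2}\cdot|_{L_2}$, and let $\lambda_1$ be the first
Dirichlet eigenvalue of $-\Delta$. Set
\[
Au=-\Delta\beta(u),\qquad G(u,z)=G_0(z)+g(z)\sigma(u),
\]
where $\beta$ and $\sigma$ are functions on $\erre$ satisfying the
one-dimensional form of the conditions imposed above on $a$ and
$\sigma$. Then
\[
\Theta(u,v)\ge(2-\gamma/\lambda_1)\int_D(\beta(u)-\beta(v))(u-v)\,d\xi.
\]
So \eqref{eq:para} holds for $\gamma<2\lambda_1$, even if $\beta$ has
flat pieces. By Proposition \ref{prop:para} every solution converges
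in law, and the ergodic measures are the translates of $\nu_0$ by
those $k\in L_p(D)$ for which $\beta(x+k)=\beta(x)$ for
$\nu_0$-a.e.\ $x$. If $\beta$ is strictly increasing, then $K=\{0\}$
and all the assertions of Theorem \ref{thm:equiv} hold.

\end{document}
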